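\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\begin{center}
{\Large\sc Search for Information with Economies of Scale}\\[.2in]
Claude. Autonomous unpublished manuscript\\[.3in]
{\sc Abstract}
\end{center}
A decision-maker must choose among $d$ alternatives whose expected payoffs move as Brownian motions while she examines them. At each instant she may examine any $k$ of them at a concave cost $c(k)$, with $c(1)=1$. Linear costs give sequential search and constant costs give parallel search. We prove that for every such cost, every $d$ and every initial state, a funnel is nearly optimal: draw up a shortlist, examine its members together, and drop each one for good when it misses a cutoff fixed in advance. The loss against the best adaptive policy is at most a universal multiple of $\log(2+\Lambda)$, where $\Lambda=\int_1^d dk/(2k\,c(k))$. The value of search among tied alternatives and the distance from the free boundary to the diagonal both equal $\Lambda+O(1+\Lambda^{1/3})$, so they stay bounded in $d$ exactly when $\sum 1/(k\,c(k))$ converges. The exponent $1/3$ is optimal: for power costs we compute the second-order term, which involves the first zero of the Airy function. If only parallel and sequential search are available, the distance is asymptotically the sum of the two distances they produce separately.

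\medskip
\noindent Keywords: \textit{Search Theory, Stochastic Control, Free Boundary Problem, Economies of Scale}

\section{Introduction}

A decision-maker (DM) who must pick one of many alternatives usually controls how widely she looks as well as how long. A consumer can skim ratings of a hundred products, read a comparison of five, or try out one. A firm can carry many prototypes into a trial, or few. Examining more alternatives at once costs more, but less than proportionally. At each moment the DM has to decide which alternatives to examine and whether to stop.

Two extreme technologies have been studied when expected payoffs are Brownian. In Ke, Shen and Villas-Boas (2016) one alternative is examined at a time, and the lead needed to end the search stays bounded as the number $d$ of alternatives grows. In Ke, Tang, Villas-Boas and Zhang (2019) all are examined together, and the lead diverges; the published version (Ke et al.\ 2022) shows that it is logarithmic in $d$. Ke et al.\ (2019) also raise the problem in which the DM can switch between the two technologies under economies of scale. They argue that she searches in parallel when two alternatives are high and close, and they leave the full analysis open.

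This paper allows any number of alternatives and any concave cost $c(k)$ of examining $k$ of them. The DM then faces a control problem with $d$ state variables and $2^d$ actions. We show that it reduces to a problem about a single Brownian motion. In Section \ref{s:screen} we introduce that problem and show that its value is close to
\[
\Lambda(k)=\int_1^k\frac{ds}{2s\,c(s)} .
\]
The main result, in Section \ref{s:funnel}, is that the DM can restrict attention to \emph{funnels}. A funnel starts from a shortlist, tests each member against deterministic cutoffs, and never returns to an alternative it has dropped. Recall, late entry and reacting to the progress of rivals are together worth at most a universal multiple of $\log(2+\Lambda(d))$, from any initial state.

Section \ref{s:fb} locates the whole free boundary. Roughly, the DM should stop when for every $k$ the leader is ahead of the $k$th best option by $\Lambda(k)$. The required lead is bounded in $d$ if and only if $\sum 1/(k\,c(k))<\infty$. The divergence found under parallel search thus disappears when costs grow like any power of $k$, and survives when they grow like $\log k$.

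Section \ref{s:asy} gives sharper asymptotics. For all costs at once, the value of search among tied alternatives is determined to any relative accuracy by $\Lambda$ and a problem of bounded dimension. For the two technologies of Ke et al.\ (2019) we obtain the leading constants as $d\to\infty$, uniformly in both costs. For power costs we obtain a two-term expansion. We do not find the exactly optimal policy. When $\Lambda(d)$ is small, as it is for two alternatives, our bounds at a general state fix the free boundary only up to a universal factor.

Gradual learning about one uncertain payoff or payoff difference is treated by Roberts and Weitzman (1981), Branco et al.\ (2012) and Fudenberg et al.\ (2018). When one inspection reveals a payoff completely, as in Weitzman (1979), the choice of how many alternatives to inspect together is studied by Morgan and Manning (1985), Vishwanath (1992) and Dughmi et al.\ (2026). Elimination procedures are familiar in statistics (Paulson 1964, Karnin et al.\ 2013). Thananjeyan et al.\ (2021) bound the time needed to identify a best arm when parallel sampling scales nonlinearly, Cao et al.\ (2023) design batched elimination by linear programming, and Yang (2025) studies greedy selection with prescribed dates and numbers of survivors. Here the elimination structure is a conclusion, and the benchmark is the best of all adaptive policies.

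Several tools come from elsewhere. Tang and Tsai (2018) bound all strategies in a different many-particle control problem by a one-dimensional limit. Our multipliers are those of a relaxation in the style of Whittle (1988), and cutoffs with prescribed survival probabilities go back to Anulova (1980). The entropy identity is F\"ollmer's (1985), and square-root boundaries were analyzed by Breiman (1967). Cube-root corrections with Airy constants, and the tube estimates behind them, are known from branching Brownian motion (Maillard and Zeitouni 2016).

The next section sets up the problem. Sections \ref{s:screen}--\ref{s:asy} follow the order above, and the longer proofs are in the Appendix.

\section{The Problem and Its Value Function}

\subsection{Decision-Maker Problem}

There are $d$ alternatives with initial expected payoffs $x=(x_1,\dots,x_d)$, and an outside option that pays zero. At time $t$ the DM examines a set $S_t$ of alternatives and pays $c(|S_t|)$ per unit of time. The function $c:[0,\infty)\to[0,\infty)$ is continuous, concave and nondecreasing, with $c(0)=0<c(1)$. Only its integer values enter the problem, and any concave extension of them may be used.

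A \emph{search process} with $d$ alternatives consists of a progressively measurable $S_t\subseteq\{1,\dots,d\}$ and continuous martingales $M_1,\dots,M_d$ starting at zero, on a filtered probability space satisfying the usual conditions, such that
\[
\langle M_i,M_j\rangle=0\quad(i\ne j),\qquad
\langle M_i\rangle_t=T_i(t):=\int_0^t 1_{\{i\in S_s\}}\,ds .
\]
The expected payoff of alternative $i$ is $x_i+M_i(t)$, and we call $T_i$ its \emph{clock}. The cost is $C_t=\int_0^t c(|S_s|)\,ds$. A \emph{policy} is a search process and a stopping time $\tau$ with $\E\tau<\infty$, after which $S_t=\emptyset$. With $g(x)=\max\{x_1,\dots,x_d,0\}$, the value function is the supremum over policies
\begin{equation}
u(x)=\sup\E\big[g(x+M(\tau))-C_\tau\big].
\end{equation}
Let $w_d$ be the value when there is no outside option, and let $V_d=w_d(0)$.

By Brownian scaling, multiplying $c$ by $\theta$ turns $u(x)$ into $u(\theta x)/\theta$. Unless stated otherwise we take $c(1)=1$. Then $dT_i\le dC$, so $\E\max_i|M_i(\tau)|\le\sqrt{d\,\E C_\tau}$ and the values are finite. Since $c(s)/s$ is nonincreasing, for $k\ge1$ we have
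\begin{equation}\label{e:basic}
1\le c(k)\le k,\qquad \frac{\log k}{2c(k)}\le\Lambda(k)\le\frac{\log k}{2},\qquad \Lambda(2)\ge\frac14 .
\end{equation}
We write $\ell(k)=\log(2+\Lambda(k))$. The letter $A$ denotes universal constants that may change from line to line. They never depend on $c$, $d$ or $x$.

\subsection{General Framework}

From a search process we can form another by discarding increments over progressively measurable sets of times, by adding alternatives that are never examined, or by numbering alternatives in the order in which they are first used. None of these operations raises the cost. Also, $M(4t)/2$ is a search process with cost $C_{4t}/4$.

Call $\Phi$ a \emph{supersolution} if it is convex and Lipschitz and, in the sense of distributions,
\begin{equation}\label{e:super}
\frac12\sum_{i\in S}\partial_{ii}\Phi\le c(|S|)\qquad\text{for all }S\subseteq\{1,\dots,d\}.
\end{equation}

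\begin{lemma}\label{l:ver}
The function $u$ is the least supersolution above $g$, and $w_d$ is the least supersolution above $\max_i x_i$. Both have nonnegative partial derivatives with sum at most one.
\end{lemma}
\begin{proof}
Convexity and the derivative bounds hold for the payoff of each policy, and pass to the supremum. Examining $S$ for a time $t$ and then continuing nearly optimally gives $u(x)\ge\E u(x+M(t))-c(|S|)t$. Letting $t\to0$ gives \eqref{e:super}. Conversely, let $\Phi\ge g$ be a supersolution. A symmetric mollification $\Phi_\epsilon\ge\Phi$ is a smooth supersolution, so It\^o's formula bounds the payoff of every policy by $\Phi_\epsilon(x)$. Let $\epsilon\to0$. The proof for $w_d$ is the same.
\end{proof}

\section{A One-Dimensional Screening Problem}\label{s:screen}

Think of a continuum of alternatives, of mass $k$, each of which is kept or dropped according to its own path. Let $B$ be a one-dimensional Brownian motion started at zero, with semigroup $P_t$.

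For real $k\ge m\ge1$, a \emph{screening rule from $k$ to $m$} consists of numbers $T\ge0$ and $y$ and a possibly randomized stopping time $\zeta$. We require that $B_T\ge y$ on $\{\zeta>T\}$, and that the surviving mass $N(t)=k\,\PP(\zeta>t)$ satisfy $N(T)\ge m$. The \emph{gain} of the rule is
\[
y-\int_0^T c(N(t))\,dt .
\]
Let $G(k,m)$ be the supremum of the gains. The rule with $T=y=0$ shows that $G\ge0$.

A \emph{cutoff rule} drops the alternative at time zero with a fixed probability. Otherwise it drops it at the first date $j\Delta$, $1\le j\le n$, at which $B_{j\Delta}<f_j$. Here $T=n\Delta$, the cutoffs $f_j\in[-\infty,\infty)$ are deterministic, and $f_n=y$. We count the rule with $T=y=0$ as a cutoff rule. Before each cut the survivors have a positive density. Hence any masses $k\ge N_0\ge\dots\ge N_n>0$ can be realized as $N(j\Delta)$, and $f_j$ is finite when $N_j<N_{j-1}$.

\begin{lemma}\label{l:G}
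\emph{(i)} $G(k,m)\ge G(k,l)+G(l,m)$ for $k\ge l\ge m$.
\emph{(ii)} Cutoff rules approach the supremum $G(k,m)$.
\emph{(iii)} $G(k,m)\le\Lambda(k)-\Lambda(m)$, and every rule with nonnegative gain has $0\le y\le4\Lambda(k)$.
\end{lemma}
\begin{proof}
(i) Thin the survivors of the first rule at random to mass $l$, and apply the second rule to their later increments.

(ii) Given a rule with $T>0$, put $\Delta=T/n$, $N_j=N(j\Delta)$ and $U_j(x)=k\,\PP(\zeta>j\Delta,\,B_{j\Delta}\ge x)$. The Markov property gives $U_j\le\min\{N_j,P_\Delta U_{j-1}\}$. Cutoffs with the same masses give equality in this recursion, so their tail functions dominate the $U_j$. If we replace the last cutoff by $y$, a mass at least $U_n(y)\ge m$ survives. Since $N$ is monotone, the cost rises by at most $\Delta c(k)$. Let $n\to\infty$.

(iii) Take a cutoff rule and condition on surviving time zero. Let $Z_t$ be the conditional probability of $\{\zeta>T\}$ given the path up to $t$, and let $Q=\PP(\cdot\mid\zeta>T)$. Under $Q$ the process $B$ has a drift $\theta$, and the entropy identity of F\"ollmer (1985) and Jensen's inequality give
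\[
e(t):=\frac12\E_Q\int_t^T\theta_s^2\,ds=\E_Q\log\frac1{Z_t}\le\log\frac{\PP(Z_t>0)}{\PP(\zeta>T)}\le\log\frac{N(t)}m .
\]
Now $y\le\E_QB_T=\int_0^T\E_Q\theta_t\,dt$ and $\theta-c\le\theta^2/(4c)$. So the gain is at most
\[
\int_0^T\frac{-e'(t)}{2c(m\exp e(t))}\,dt=\Lambda(m\exp e(0))-\Lambda(m)\le\Lambda(k)-\Lambda(m).
\]
The same bound for the cost $c/2$ reads $y-\frac12\int_0^Tc(N)\,dt\le2\Lambda(k)$. If the gain is nonnegative the integral is at most $y$, which proves the last claim.
\end{proof}

The bound in (iii) suggests raising the cutoff at speed $2c(N(t))$. Doing so loses little, as we prove in the Appendix.

\begin{lemma}\label{l:cube}
With $D=\Lambda(k)-\Lambda(m)$, we have $G(k,m)\ge D-25\,c(m)^{-2/3}D^{1/3}$.
\end{lemma}

With finitely many alternatives, a funnel should end with enough mass that a survivor is very likely. We therefore define
\[
F(k)=G\big(k,\,1+\Lambda(k)\big),
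\]
noting that $1+\Lambda(k)\le k$. Lemmas \ref{l:G} and \ref{l:cube} and the inequality $\frac12\log(1+s)\le s^{1/3}$ give
\begin{equation}\label{e:F}
\Lambda(k)-26\,\Lambda(k)^{1/3}\le F(k)\le\Lambda(k).
\end{equation}

\section{Near-Optimality of Funnels}\label{s:funnel}

Let $x_{(1)}\ge\dots\ge x_{(d+1)}$ be the list $x_1,\dots,x_d,0$ in decreasing order. A \emph{funnel} takes the top $k$ entries and holds one of them in reserve, namely the outside option if it is among them. It examines the other $k-1$ together and applies one cutoff rule independently to the increments of each. At the final date it takes the best option. Let $u^{\rm f}(x)$ be the supremum of the payoffs of funnels.

A general policy can make its cost depend on the very paths from which the winner is drawn. Since $c$ is concave, replacing the number examined by its mean overstates that cost, so averaging gives no upper bound on $u$. We instead show that few alternatives can beat the screening value, with a probability estimate strong enough to cover all realizations of the cost at once.

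The first lemma is a cruder count, which does not use the normalization $c(1)=1$.

\begin{lemma}\label{l:count}
Let $1\le m\le k$ and $\delta>0$. In a search process with $k$ alternatives, the expected number of $i$ for which $M_i-C$ ever reaches $\Lambda(k)-\Lambda(m)+\delta$ is at most
\[
\frac m\delta\Big(\E C_\infty+\frac1{4c(k)}\Big).
\]
\end{lemma}
\begin{proof}
Let $D=\Lambda(k)-\Lambda(m)$. Define a convex $C^1$ function $\psi$ as follows. It vanishes to the left of $-1/(2c(k))$, and $\psi''=2c(k)/k$ from there to $0$. For $m\le s\le k$ we set $\psi'(\Lambda(k)-\Lambda(s))=1/s$, so that $\psi''=2c(s)/s$ at that point. To the right of $D$ we set $\psi'=1/m$. Since $c(s)/s\le c(j)\max\{1/s,1/j\}$,
\[
\tfrac12\psi''\le c(j)\,(\psi'+1/j)\qquad(1\le j\le k).
\]
Let $Y_i$ be $M_i-C$, stopped when it reaches $D+\delta$. When $|S_t|=j$, each examined alternative adds at most $c(j)/j$ to the drift of $\sum_i\psi(Y_i)$, and the others add a nonpositive amount. Thus $\E\sum_i\psi(Y_i(t))\le k\psi(0)+\E C_\infty$. Finally, $k\psi(0)=1/(4c(k))$ and $\psi(D+\delta)\ge\delta/m$.
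\end{proof}

The next lemma is the central step.

\begin{lemma}\label{l:conc}
Consider a search process with $K$ alternatives and $C_\infty\le q$, where $q\ge1$. Let $1\le\mu\le K$ and $0<\eta<1$, and put
\[
n=\lceil q\,c(K)\rceil,\qquad H=3\big(\mu+n\log(K+1)+\log(1/\eta)\big).
\]
With probability at least $1-\eta$, fewer than $nH$ of the $M_i$ ever reach $y^*=G(K,\mu)+q+1$.
\end{lemma}
\begin{proof}
\emph{Profiles.} Let $\widehat N(r)=\#\{i:T_i(\infty)>r\}$. Order the clocks so that $T_{\pi(1)}(\infty)\ge T_{\pi(2)}(\infty)\ge\cdots$. The increments $c(j)-c(j-1)$ are nonincreasing, so on every path
\[
\int_0^\infty c(\widehat N(r))\,dr=\int_0^\infty\sum_{j:\,\pi(j)\in S_t}\big(c(j)-c(j-1)\big)\,dt\le C_\infty\le q .
\]
Put $\Delta=1/c(K)$ and $\widehat N_j=\widehat N(j\Delta)$. Then $\Delta\sum_{j\ge0}c(\widehat N_j)\le q+1$, and all clocks stay in $[0,n\Delta]$.

A \emph{profile} is a deterministic sequence of integers $K\ge N_0\ge\dots\ge N_{l-1}>\mu$ with $1\le l\le n$ and $\Delta\sum_{j<l}c(N_j)\le q+1$. There are at most $(K+1)^n$ profiles. Say that a profile \emph{fails} if $\widehat N_j=N_j$ for all $j<l$ and at least $H$ alternatives first reach $y^*$ while their clock is in $((l-1)\Delta,l\Delta]$.

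If $nH$ or more alternatives reach $y^*$, then at least $H$ first do so in a common clock interval, say the $l$th. Then $\widehat N_{l-1}\ge H>\mu$, so some profile fails. It therefore suffices to show that each profile fails with probability at most $e^{\mu-H/3}$.

\emph{Multipliers.} Fix a profile. Take the cutoff rule with masses $N_0,\dots,N_{l-1},\mu$ and cutoffs $f_1,\dots,f_l$, and set $f_0=0$. By the definition of $G$, we have $f_l\le y^*$. Define $\varphi_l=1_{[f_l,\infty)}$ and, backwards in $j$,
\[
\lambda_j=P_\Delta\varphi_{j+1}(f_j),\qquad \varphi_j=(P_\Delta\varphi_{j+1}-\lambda_j)^+ ,
\]
with $\lambda_j=0$ if $f_j=-\infty$. Each $\varphi_j$ is nondecreasing, takes values in $[0,1]$ and vanishes below $f_j$. Let $\rho_j$ be the distribution of the survivors after date $j$, a measure of mass $N_j$ on $[f_j,\infty)$ for $j<l$. Then
\[
\int\varphi_{j+1}\,d\rho_{j+1}=\int P_\Delta\varphi_{j+1}\,d\rho_j=\int\varphi_j\,d\rho_j+\lambda_jN_j .
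\]
Since $\varphi_0(0)=0$ and $\int\varphi_l\,d\rho_l=\mu$, summing gives $\sum_{j<l}\lambda_jN_j=\mu$.

\emph{A supermartingale.} Return to the search process, and let $\sigma_{ij}=\inf\{t:T_i(t)>j\Delta\}$. Set $Z_i=0$ before $\sigma_{i0}$, and
\[
Z_i(t)=P_{(j+1)\Delta-T_i(t)}\varphi_{j+1}(M_i(t))\qquad(\sigma_{ij}\le t<\sigma_{i,j+1},\ 0\le j<l).
\]
Freeze $Z_i$ once $T_i$ reaches $l\Delta$ or $M_i$ reaches $y^*$. By It\^o's formula $Z_i$ is a stochastic integral with respect to $M_i$, apart from a jump of size in $[0,\lambda_j]$ at each $\sigma_{ij}$. Let $J_t$ be the sum of all these jumps up to time $t$. The $M_i$ are orthogonal, and a jump of size $s$ multiplies $1+Z_i$ by at most $e^s$. Hence
\[
e^{-J_t}\prod_i\big(1+Z_i(t)\big)
\]
is a bounded supermartingale with expectation at most one.

If the profile fails, then $J_\infty\le\sum_j\lambda_jN_j=\mu$. Also, at least $H$ of the $Z_i$ end at $1/2$ or more, because $y^*\ge f_l$. By Markov's inequality this has probability at most $e^\mu(2/3)^H\le e^{\mu-H/3}$.
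\end{proof}

The bound $nH$ depends on $K$. We remove this dependence by first using Lemma \ref{l:count} to pass to a number of alternatives whose logarithm is polynomial in $\Lambda(k)$. Lemma \ref{l:conc} then leaves polynomially many, and these can add only a logarithm. The details are in the Appendix.

\begin{lemma}\label{l:tail}
Every search process with $k$ alternatives satisfies
\[
\E\Big(\sup_{t\ge0}\max_i\big(M_i(t)-C_t\big)-F(k)-A\,\ell(k)\Big)^+\le\frac{A}{(2+\Lambda(k))^3}.
\]
\end{lemma}

We can now prove the main result.

\begin{proposition}[Funnels are nearly optimal]\label{p:main}
For every cost $c$, every $d$ and every $x\in\mathbb R^d$,
\[
\max_k\big\{x_{(k)}+F(k)\big\}-2\ \le\ u^{\rm f}(x)\ \le\ u(x)\ \le\ \max_k\big\{x_{(k)}+F(k)+A\,\ell(k)\big\}.
\]
In particular $u-u^{\rm f}\le A\log(2+\Lambda(d))$. The same bounds hold for $w_d$, with $0$ left out of the list, and
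\begin{equation}\label{e:V}
F(d)-2\le V_d\le F(d)+A\,\ell(d).
\end{equation}
\end{proposition}
\begin{proof}
For the lower bound the case $k=1$ is trivial. Let $k\ge2$ and $m=1+\Lambda(k)$, and form the funnel of a cutoff rule from $k$ to $m$ with nonnegative gain. The expected number examined at time $t$ is at most $N(t)$. By concavity, the expected cost is at most $\int_0^Tc(N)\,dt$. The probability that no alternative survives is at most $(1-m/k)^{k-1}\le e^{-m/2}$. A survivor is worth at least $x_{(k)}+y$, and the reserve at least $x_{(k)}$. So the payoff is at least $x_{(k)}$ plus the gain, less
\[
ye^{-m/2}\le4\Lambda(k)e^{-(1+\Lambda(k))/2}<2 .
\]
Lemma \ref{l:G}(ii) gives the lower bounds. The upper bound in \eqref{e:V} is immediate from Lemma \ref{l:tail}.

For a general state, regard the outside option as an alternative that is never examined, and number the alternatives by initial rank. Group the indices $k$ according to the pair $(\lfloor\Lambda(k)\rfloor,\lfloor F(k)\rfloor)$. A group with largest index $k^*$ has at most $k^*$ members, and examining them alone costs at most $C$. So Lemma \ref{l:tail} applies to the group with $k=k^*$. Denote the positive part in that lemma by $\Xi$. Each member $i$ has $F(k^*)\le F(i)+1$ and $\ell(k^*)\le\ell(i)+1$, and therefore
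\[
\max_i\big(x_i+M_i(\tau)\big)-C_\tau\le\max_k\big\{x_{(k)}+F(k)+A\,\ell(k)\big\}+\sum_{\rm groups}\Xi .
\]
Since $0\le F\le\Lambda$, at most $j+1$ groups have $\lfloor\Lambda\rfloor=j$. The last sum thus has expectation at most $A\sum_j(j+1)(j+2)^{-3}$. This constant can be absorbed because $\ell\ge\log2$.
\end{proof}

By \eqref{e:F}, the value is approximately $\max_k\{x_{(k)}+\Lambda(k)\}$. The best length of the shortlist balances the quality of its weakest member against the gain from screening a larger field.

\section{Location of the Free Boundary}\label{s:fb}

An approximation of $u$ does not by itself locate the set $\{u=g\}$. The next lemma supplies the link: an alternative should be adopted when it beats the value of searching its rivals by a margin that lies between $1/4$ and $1$. Let $\chi(s)=s+e^{-1-s}$ for $s\ge-1$, and $\chi(s)=0$ for $s<-1$.

\begin{lemma}\label{l:thr}
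Let $v(x_2,\dots,x_d)$ be the value without alternative $1$, and let $z=x_1-v$. Then $u(x)\le x_1+\chi(-z)$, and $u(x)\ge v+(z+\frac14)^2$ if $|z|\le\frac14$. In particular $u(x)=x_1$ if $z\ge1$, and $u(x)>x_1$ if $z<\frac14$. The same holds for $w_d$, $d\ge2$.
\end{lemma}
\begin{proof}
The function $\chi$ is convex and $C^{1,1}$, with $\chi(s)\ge s^+$, $0\le\chi'\le1$ and $\chi''\le1-\chi'$. Let $v_\epsilon\ge v$ be a symmetric mollification and put $\Phi=x_1+\chi(v_\epsilon-x_1)$. Then $\Phi$ is convex and $\Phi\ge g$. By Lemma \ref{l:ver}, $|\nabla v_\epsilon|\le1$, so for nonempty $S$
\[
\frac12\sum_{i\in S}\partial_{ii}\Phi\le\chi''+\chi'c(|S|)\le c(|S|).
\]
Hence $u\le\Phi$, and we let $\epsilon\to0$.

For the lower bound, examine alternative $1$ alone until $z+M_1$ leaves $(-\frac14,\frac14)$. Adopt it at the upper end, and turn to the others at the lower end. The upper end is reached with probability $2z+\frac12$, and the expected time is $\frac1{16}-z^2$. The payoff is $v+(z+\frac14)^2=x_1+(z-\frac14)^2$. For $z<-\frac14$ we have $u\ge v>x_1$.
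\end{proof}

\begin{proposition}[The stopping region]\label{p:fb}
For every cost $c$, every $d$ and every $x$:
\begin{enumerate}
\item[(i)] $u(x)=g(x)$ if $x_{(1)}-x_{(k+1)}\ge F(k)+A\,\ell(k)$ for all $1\le k\le d$;
\item[(ii)] $u(x)>g(x)$ if $x_{(1)}-x_{(k+1)}<\max\{F(k)-2,\frac14\}$ for some $1\le k\le d$.
\end{enumerate}
Both thresholds equal $\Lambda(k)+O(1+\Lambda(k)^{1/3})$, and both are within a universal factor of $\Lambda(k+1)$.
\end{proposition}
\begin{proof}
We have $u(x)\le w_{d+1}(x,0)$. In case (i), with $A$ large enough, Proposition \ref{p:main} gives $w_d(x_{(2)},\dots,x_{(d+1)})\le x_{(1)}-1$. Lemma \ref{l:thr} then gives $w_{d+1}(x,0)=x_{(1)}$.

In case (ii), either $x_{(k)}+F(k)-2>x_{(1)}$ and Proposition \ref{p:main} applies, or $x_{(1)}-x_{(2)}<\frac14$. In the latter case at least one of the top two entries can be examined. The policy in Lemma \ref{l:thr}, with the other entry as fallback, then beats both. The last sentence follows from \eqref{e:basic} and \eqref{e:F}.
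\end{proof}

Following Ke et al.\ (2019), let $r_d$ be the Euclidean distance from the diagonal to $\{w_d=\max_ix_i\}$. They show that it describes the free boundary of $u$ when all expected payoffs are high. Let $b_d$ be the least $b$ with $w_d(b,0,\dots,0)=b$. The set $\{w_d\le x_1\}$ is convex, and it is invariant under diagonal shifts and permutations of $x_2,\dots,x_d$. Averaging over these permutations shows that $r_d=b_d\sqrt{1-1/d}$. Lemma \ref{l:thr} gives
\begin{equation}\label{e:b}
V_{d-1}+\tfrac14\le b_d\le V_{d-1}+1,\qquad V_{d-1}\le V_d\le V_{d-1}+1 .
\end{equation}
Combining this with \eqref{e:basic}, \eqref{e:F} and \eqref{e:V} yields the following.

\begin{corollary}\label{c:r}
For all $c$ and $d\ge2$,
\[
|r_d-F(d)|\le A\,\ell(d),\qquad |r_d-\Lambda(d)|+|V_d-\Lambda(d)|\le A\big(1+\Lambda(d)^{1/3}\big).
\]
If $\sum_k1/(k\,c(k))<\infty$, then $r_d$ and $V_d$ are bounded. Otherwise $r_d\sim V_d\sim\Lambda(d)\to\infty$.
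\end{corollary}

For example, $c(k)=1+\log k$ gives $r_d\sim\frac12\log\log d$, and $c(k)=(1+\log k)^\theta$ with $0\le\theta<1$ gives $r_d\sim(\log d)^{1-\theta}/(2-2\theta)$.

\section{Asymptotics}\label{s:asy}

\subsection{General Costs}

When $\Lambda(d)$ is bounded, the errors above are of the same order as the value. The next proposition, proved in the Appendix, shows that for tied alternatives the discrepancy comes from a bounded number of finalists.

\begin{proposition}\label{p:end}
For every $\epsilon>0$ there is a $K_0$ such that, for all costs $c$ and all $d\ge K\ge K_0$,
\[
\big|V_d-V_K-\Lambda(d)+\Lambda(K)\big|\le\epsilon V_d .
\]
\end{proposition}

\subsection{Combining Parallel and Sequential Search}

Suppose, as in Ke et al.\ (2019), that the DM can examine one alternative at cost $c'$ or all $d$ at cost $\bar c$, where $c'\le\bar c\le dc'$. As in Lemma \ref{l:ver}, her value is convex and satisfies \eqref{e:super} for singletons and for the full set. By convexity it then satisfies \eqref{e:super} for all $S$ with $c(k)=\min\{kc',\bar c\}$. Lemma \ref{l:ver} shows that the restriction on $S_t$ costs her nothing, so this is a special case of our model.

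\begin{proposition}\label{p:hyb}
As $d\to\infty$, uniformly over $c'\le\bar c\le dc'$,
\[
r_d=(1+o(1))\Big(\frac1{2c'}+\frac{\log d}{2\bar c}\Big),\qquad
V_d=(1+o(1))\Big(\frac1{4c'}+\frac{\log d}{2\bar c}\Big).
\]
\end{proposition}

The proof is in the Appendix. The contributions of the two technologies add.\footnote{Taking $\bar c=dc'$ gives the limit $1/(2c')$ for purely sequential search, with $r_d$ as defined here. This differs from the constant $1/(\sqrt2c')$ quoted in Ke et al.\ (2019).} Parallel search contributes a nonvanishing share of the value only if $\bar c/c'=O(\log d)$. Sets of intermediate size can be far more useful than either extreme. With $c(k)=1+\log k$, a DM confined to singletons and the full set gets $3/4+o(1)$, while a funnel gets $(\frac12+o(1))\log\log d$.

\subsection{Power Costs}

Let $c(k)=k^{1/\nu}$, so that a large $\nu$ means strong economies of scale and $\Lambda(\infty)=\nu/2$. Let $-\mathsf a=-2.338\ldots$ be the largest zero of the Airy function ${\rm Ai}$.

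\begin{proposition}\label{p:airy}
For $\nu\ge2$,
\[
\lim_{d\to\infty}V_d=\frac\nu2-\frac{\mathsf a}2\,\nu^{1/3}+O(\log\nu).
\]
The upper and lower limits of $r_d$ have the same expansion. Hence the exponent $1/3$ in Corollary \ref{c:r} cannot be lowered.
\end{proposition}
\begin{proof}
By \eqref{e:b} it suffices to treat $V_d$.

\emph{Lower bound.} Rounding $\nu$ down raises the costs and changes the expansion by $O(1)$, so let $\nu$ be an integer. Let $\beta$ be the largest zero of the Hermite polynomial ${\rm He}_\nu$ for the weight $e^{-x^2/2}$. It is classical (DLMF, \S18.16(v)) that
\[
\beta=2(\nu+\tfrac12)^{1/2}-\mathsf a(\nu+\tfrac12)^{-1/6}+O(\nu^{-5/6}).
\]
The function $t^{-(\nu+1)/2}{\rm He}_\nu(x/\sqrt t)e^{-x^2/2t}$ solves the heat equation, vanishes on $x=\beta\sqrt t$, and is positive above that curve. Let $\xi$ have density proportional to ${\rm He}_\nu(x)e^{-x^2/2}$ on $(\beta,\infty)$. It follows that a Brownian motion started from $\sqrt{t_0}\,\xi$ at time $t_0$ stays above the curve until time $t$ with probability exactly $(t_0/t)^{\nu/2}$.

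Put $T=\beta^2/16$ and $t_0=T(\nu/(d-1))^{2/\nu}$, with $d$ large. Hold one alternative in reserve, and draw independent copies $\xi_i$ for the others. For $t_0\le t\le T$, examine $i$ as long as $\sqrt{t_0}\,\xi_i+M_i(t-t_0)$ has stayed above $\beta\sqrt t$. The expected number examined is $\nu(T/t)^{\nu/2}$, so by concavity the expected cost is at most $2\nu^{1/\nu}T$. Some alternative survives with probability at least $1-e^{-\nu}$. For fixed $\nu$ we have $\sqrt{t_0}\,\E\max_i\xi_i=O(d^{-1/\nu}\sqrt{\log d})\to0$. Hence
\[
\lim_dV_d\ge(1-e^{-\nu})\beta\sqrt T-2\nu^{1/\nu}T=\frac{\beta^2}8-O(\log\nu)=\frac\nu2-\frac{\mathsf a}2\nu^{1/3}-O(\log\nu).
\]

\emph{Upper bound.} By \eqref{e:V} it suffices to bound the gain $\Gamma>0$ of a cutoff rule from $d$ to $1$. We use the quadratic form
\[
\mathcal Q(\phi)=\int_0^\infty\Big(\phi'^2+\Big(\frac{2\nu}\omega-\frac{\nu^2}{\omega^2}\Big)\phi^2\Big)\,d\omega .
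\]
Let $\omega_1=\frac\nu2\exp(-\mathsf a\nu^{-2/3})$ and $\omega_2=\omega_1+1$. If $\phi$ vanishes on $(0,\omega_1]$, the substitution $\omega=\frac\nu2e^r$, $\phi=\sqrt\omega\,h(r)$ gives
\[
\mathcal Q(\phi)=\int\big(h'^2+\tfrac14h^2+\nu^2(e^r-1)h^2\big)\,dr\ge\int\big(h'^2+\nu^2rh^2\big)\,dr\ge0 .
\]
The last step holds because the lowest Dirichlet eigenvalue of $-\partial_r^2+\nu^2r$ on $(r_1,\infty)$ is $\nu^2r_1+\mathsf a\nu^{4/3}$, which is zero at $r_1=-\mathsf a\nu^{-2/3}$.

Now suppose only that $0\le\phi(\omega)\le\omega^\nu$. Let $\vartheta=\frac\pi2\min\{1,(\omega-\omega_1)^+\}$. Since $\omega_2$ is comparable to $\nu$,
\begin{align}
\mathcal Q(\phi)&=\mathcal Q(\phi\sin\vartheta)+\mathcal Q(\phi\cos\vartheta)-\int\vartheta'^2\phi^2\,d\omega\notag\\
&\ge-\int_0^{\omega_2}\Big(\frac{\nu^2}{\omega^2}+3\Big)\omega^{2\nu}\,d\omega\ \ge\ -A\omega_2^{2\nu}.\label{e:Q}
\end{align}

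Let $s(t)=\int_0^tc(N)$ be the cost of the rule up to time $t$, and define
\[
U(t,z)=d\cdot\PP\big(\zeta>t,\ B_t\ge s(t)+z\big),\qquad \mathcal E(t)=\int_0^\infty U(t,z)^2z^{2\nu}\,dz .
\]
Then $\mathcal E(0)=0$, and $\mathcal E$ can only fall at a cut. Between cuts $v=c(N)$ is constant, $U_t=\frac12U_{zz}+vU_z$, and $U\le N=v^\nu$. View $\phi=z^\nu U$ as a function of $\omega=vz$, so that $\phi\le\omega^\nu$. Integration by parts, justified by the Gaussian decay of $U$, gives
\[
\mathcal E'=\int_0^\infty\Big(-\phi_z^2+\frac{\nu^2}{z^2}\phi^2-\frac{2v\nu}z\phi^2\Big)\,dz=-v\,\mathcal Q(\phi)\le A\omega_2^{2\nu}s'(t),
\]
by \eqref{e:Q}. Lemma \ref{l:G}(iii) gives $s(T)\le y\le2\nu$. Also $U(T,z)\ge1$ for $z\le\Gamma$. Hence
\[
\frac{\Gamma^{2\nu+1}}{2\nu+1}\le\mathcal E(T)\le A\nu\,\omega_2^{2\nu},
\]
and so $\Gamma\le\omega_2(A\nu)^{1/(2\nu+1)}=\frac\nu2-\frac{\mathsf a}2\nu^{1/3}+O(\log\nu)$.
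\end{proof}

The nearly optimal policy in this proof is explicit. Up to head starts that vanish as $d\to\infty$, it drops an alternative when its expected payoff falls to $\beta\sqrt t$, and it chooses at time $\beta^2/16$.

\appendix
\section*{Appendix}

\section*{Proof of Lemma \ref{l:cube}:}

Suppose first that $c(k)\le2c(m)$. We show that
\begin{equation}\label{e:stage}
G(k,m)\ge D-9\,c(m)^{-2/3}D^{1/3}.
\end{equation}
Multiplying $c$ by $\theta$ divides both sides by $\theta$, so here we normalize $c(m)=1$. Let $n_0=\log(k/m)$, $h=n_0^{1/3}$ and $\gamma(n)=c(me^n)\in[1,2]$. Then $D=\int_0^{n_0}dn/(2\gamma(n))$ lies in $[n_0/4,n_0/2]$. It suffices to show that $G\ge D-\frac{11}2h$. If $n_0\le9h$, this follows from $G\ge0$.

Otherwise, solve $n'=-2\gamma(n)^2$ from $n(0)=n_0$ until the time $T\le n_0/2$ at which $n(T)=9h$. Put $f(t)=\int_0^t2\gamma(n(s))\,ds$. Then $f'$ is nonincreasing, $2\le f'\le4$, and $\frac12\int_0^tf'^2=n_0-n(t)$. Keep the alternative at time zero with probability $e^{-4h}$, and drop it when $|B-f|$ reaches $h$. By the Cameron--Martin formula,
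\[
N(t)=me^{n(t)-4h}\,\E\Big[e^{-\int_0^tf'\,dB};\ \max_{[0,t]}|B|<h\Big].
\]
On this event, integration by parts gives $|\int_0^tf'\,dB|\le4h$. Optional stopping of $\cos(\pi B_t/2h)e^{\pi^2t/8h^2}$ shows that the event has probability at least $e^{-\pi^2T/8h^2}\ge e^{-h}$. Thus $N(t)\le me^{n(t)}$ and $N(T)\ge m$. With $y=f(T)-h$, the gain is at least
\[
\int_0^T\gamma(n(t))\,dt-h=\int_{9h}^{n_0}\frac{dn}{2\gamma(n)}-h\ge D-\frac{11}2h .
\]

In general, split $[m,k]$ at points where $c$ equals $2c(m),4c(m),\dots$. Apply \eqref{e:stage} to each piece and use Lemma \ref{l:G}(i). The result follows from $9\sum_{j\ge0}2^{-2j/3}<25$. \qed

\section*{Proof of Lemma \ref{l:tail}:}

Write $Y_i=M_i-C$, $R=2+\Lambda(k)$ and $\mu=1+\Lambda(k)$. Steps 1--3 prove that for every integer $L\ge R$,
\begin{equation}\label{e:hor}
\PP\big(Y_i(t)>F(k)+A\log L\text{ for some $i$ and some $t$ with }C_t\le L\big)\le3L^{-4}.
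\end{equation}
In these steps we stop the process when $C$ reaches $L$.

\emph{Step 1: fewer alternatives.} We find an integer $K\in[\mu,k]$ and a level $z\ge0$ with
\begin{equation}\label{e:K}
c(K)\le2L^6,\qquad z+G(K,\mu)\le F(k)+3\log L+3,
\end{equation}
such that with probability at least $1-L^{-4}$ at most $K$ of the $Y_i$ reach $z$.

If $c(k)\le L^6$, take $K=k$ and $z=0$. Otherwise let $K$ be the least integer with $c(K)>L^6$. Then $\mu\le L^6<K\le k$ and $c(K)\le L^6+1$. Put $m=K/L^6$ and $z=\Lambda(k)-\Lambda(m)+1$. By Lemma \ref{l:count}, more than $K$ of the $Y_i$ reach $z$ with probability at most $m(L+1)/K\le L^{-4}$. Moreover $\Lambda(K)-\Lambda(m)\le3\log L$, and Lemma \ref{l:cube} gives
\[
\Lambda(k)-\Lambda(K)\le G(k,K)+25L^{-4}L^{1/3}\le G(k,K)+2 .
\]
Now \eqref{e:K} follows from Lemma \ref{l:G}(i). In both cases \eqref{e:basic} gives $\log K\le2c(K)\Lambda(K)\le4L^7$.

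\emph{Step 2: screening.} Say that $i$ \emph{arrives} when $Y_i$ first equals $z$. Order the arrivals by time, breaking ties by index. For integers $0\le a<b\le L+1$, define a search process with $K$ alternatives as follows. If the $j$th arrival occurs while $a\le C<a+1$, then alternative $j$ follows its later increments until $C$ reaches $b$. Otherwise alternative $j$ is never examined. This process costs at most $b-a$.

Apply Lemma \ref{l:conc} to each of these processes, with $q=b-a$ and $\eta=L^{-4}(L+1)^{-2}$. By the bounds on $c(K)$ and $\log K$, the numbers $nH$ add up to at most $L^{A_1}$ for a universal $A_1$.

Suppose that $i$ arrives at time $t_0$, and that $Y_i$ reaches $z'=z+G(K,\mu)+3$ at time $t$. With $a=\lfloor C_{t_0}\rfloor$ and $b=\lfloor C_t\rfloor+1$,
\[
M_i(t)-M_i(t_0)=G(K,\mu)+3+C_t-C_{t_0}\ge G(K,\mu)+(b-a)+1 .
\]
So if $i$ is among the first $K$ arrivals, it is counted in one of the applications of Lemma \ref{l:conc}. With probability at least $1-2L^{-4}$, at most $L^{A_1}$ of the $Y_i$ therefore reach $z'$.

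\emph{Step 3: the remaining few.} Since $dT_i\le dC$, each $e^{2Y_i}$ is a supermartingale. Having reached $z'$, the process $Y_i$ reaches $z'+s$ with conditional probability at most $e^{-2s}$. Whether $i$ is among the first $L^{A_1}$ to reach $z'$ is known when it gets there. So one of these reaches $z'+s$ with probability at most $L^{A_1}e^{-2s}$. Taking $s=\frac12(A_1+4)\log L$ and using \eqref{e:K} proves \eqref{e:hor}.

\emph{Step 4: no horizon.} Fix a real $L\ge R$. Apply \eqref{e:hor}, for every integer $L'\ge L$, to both $M(t)$ and $M(4t)/2$. Outside an event of probability at most $6\sum_{L'\ge L}L'^{-4}\le5L^{-3}$, we obtain for all $i$ and $t$, with $L'=\lceil\max\{L,C_t\}\rceil$,
\[
Y_i(t)\le F(k)+A\log L',\qquad Y_i(t)\le2F(k)+2A\log L'-\tfrac12C_t .
\]
If $C_t\le4L$, use the first bound. If $C_t>4L$, use the second, noting that $F(k)\le C_t/4$ and that $2A\log(C_t+1)-C_t/4$ is bounded above. After enlarging $A$,
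\[
\PP\big(\sup_t\max_iY_i(t)>F(k)+A\log L\big)\le5L^{-3}\qquad(L\ge R).
\]
Put $L=Re^s$ and integrate over $s\ge0$. \qed

\section*{Proof of Proposition \ref{p:end}:}

Take any sequence of triples $(c,d,K)$ with $d\ge K\to\infty$. It suffices to prove that the relative error tends to zero along a subsequence. If $\Lambda(d)\to\infty$, this follows from Corollary \ref{c:r}. So assume that $\Lambda(d)$, and hence $V_d$, is bounded. Since $V_d\ge V_2\ge1/16$ by Lemma \ref{l:thr}, we need an absolute error $o(1)$.

\emph{Lower bound.} We show that for integers $j\le k\le d$ with $j\to\infty$,
\begin{equation}\label{e:mono}
V_k\ge V_j+\Lambda(k)-\Lambda(j)-o(1).
\end{equation}
By \eqref{e:basic}, $c(j)\to\infty$, so $\Lambda(4j)-\Lambda(j)\to0$. This settles the case $k\le4j$. Otherwise Lemmas \ref{l:G} and \ref{l:cube} give a cutoff rule from $k$ to $4j$ with bounded $y\ge0$ and gain at least $\Lambda(k)-\Lambda(j)-o(1)$. Run its funnel. The number of survivors is binomial with mean at least $2j$, so it is at least $j$ with probability tending to one. In that case search $j$ survivors as if they were tied, and otherwise take the reserve. This proves \eqref{e:mono}.

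\emph{Upper bound.} For $m=2^{9^i}$, the intervals $[m^{1/3},m^3]$ have disjoint interiors. As $\Lambda(d)$ is bounded, we can choose such $m\to\infty$ with $m^3\le K$ and $\Lambda(m^3)-\Lambda(m^{1/3})\to0$. In particular $\log m/c(m)\to0$. Put $\delta=c(m)^{-1/2}$ and
\[
\hat c(s)=\min\{c(s),\ \delta c(m)s/m\},\qquad
\widehat D=\int_m^d\frac{ds}{2s\,\hat c(s)}\le\Lambda(d)-\Lambda(m)+\frac\delta2 .
\]

Take a policy whose payoff is nonnegative and at least $V_d-o(1)$. By scaling, $\E[\max_iM_i(\tau)-C_\tau/2]\le2V_d$, so $\E C_\tau\le4V_d$. Let $\widehat C\le C$ be its cost under $\hat c$. Say that $i$ arrives when $M_i-\widehat C$ reaches $\widehat D+\delta$. Lemma \ref{l:count} for $\hat c$ shows that the expected number of arrivals is $O(m/\delta)=O(m^{3/2})$. Stop the policy at the $m^2$th arrival. That arrival occurs with probability $o(1)$, and the continuation given up is worth at most $V_d$. So the payoff is still at least $V_d-o(1)$.

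Split the increments of the $j$th arrival, after it arrives, as $M'_j+M''_j$. Here $M'_j$ accrues while $|S_t|\le m$ and $M''_j$ while $|S_t|>m$. At the stopping time,
\[
\max_iM_i\le\widehat C+\widehat D+\delta+\max_j(M'_j)^++\max_j(M''_j)^+ .
\]
Let $C'$ be the cost of $M'$. Then $\E[\max_j(M'_j)^+-C']\le V_{m^2+1}\le V_{m^3}$. Since $\hat c\le\delta c$ on $[0,m]$, we also have $\widehat C+C'\le(1+\delta)C$.

Let $\Theta\le C/c(m)$ be the time spent with $|S_t|>m$. For $\theta>0$, the process $e^{-\theta^2\Theta/2}(1+\sum_je^{\theta M''_j})$ is a supermartingale. Jensen's inequality and optimization over $\theta$ give
\[
\E\max_j(M''_j)^+\le\sqrt{2\log(m^2+1)\,\E\Theta}=o(1).
\]
Together these estimates yield $V_d\le V_{m^3}+\Lambda(d)-\Lambda(m^3)+o(1)$. By \eqref{e:mono} with $j=m^3$ and $k=K$, the right side is at most $V_K+\Lambda(d)-\Lambda(K)+o(1)$. \qed

\section*{Proof of Proposition \ref{p:hyb}:}

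We first show that for every cost $c$ and every $d\ge3$,
\begin{equation}\label{e:bup}
b_d\le\Lambda(d)\,\frac{\log d+\log\log d}{\log d-1}.
\end{equation}
Let $\epsilon=1/\log d$ and $\tilde c(s)=(1-\epsilon)c(s)+\epsilon s\,c(d)/d$, so that $\tilde c\le c$ on $[0,d]$. The function $h(p)=2p\,\tilde c(1/p)$ is concave and nondecreasing, with $h(0):=h(0+)>0$. Let $\psi\in C^1$ vanish on $(-\infty,0]$ and solve $\psi''=h(\psi')$ on $(0,\infty)$. Then $\psi'(D)=1$ at
\[
D=\int_0^1\frac{dp}{h(p)}=\int_1^\infty\frac{ds}{2s\,\tilde c(s)}\le\frac1{1-\epsilon}\Big(\Lambda(d)+\frac{\log(1/\epsilon)}{2c(d)}\Big).
\]
Define
\[
\Phi(x)=\min_a\Big\{a+\sum_i\psi(x_i-a)\Big\}+D-\psi(D).
\]
This function is convex and Lipschitz. It lies above $\max_ix_i$, because $\psi\ge0$ and $\psi(z)\ge\psi(D)+z-D$. At the minimizing $a$, the numbers $p_i=\psi'(x_i-a)$ sum to one. Holding $a$ fixed gives a function that touches $\Phi$ from above. Hence $\Phi\in C^{1,1}$ and $\partial_{ii}\Phi\le h(p_i)$ almost everywhere. By Jensen's inequality,
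\[
\sum_{i\in S}h(p_i)\le|S|\,h(1/|S|)=2\tilde c(|S|)\le2c(|S|).
\]
So $w_d\le\Phi$ by Lemma \ref{l:ver}. Taking $a=0$ gives $\Phi(D,0,\dots,0)\le D$, that is, $b_d\le D$. Now \eqref{e:bup} follows from \eqref{e:basic}.

Next, normalize $c'=1$ and write $\kappa=\bar c\in[1,d]$. For $c(k)=\min\{k,\kappa\}$,
\[
\Lambda(d)=\frac12+\frac{\log d}{2\kappa}-\frac{1+\log\kappa}{2\kappa}.
\]
The last term is negligible uniformly in $\kappa$, since $\sup_{\kappa\ge1}(1+\log\kappa)/(\kappa+\log d)\to0$. Consider any sequence $(d,\kappa)$ with $d\to\infty$. Along a subsequence with $\Lambda(d)\to\infty$, both claims follow from Corollary \ref{c:r}.

Along a subsequence with $\Lambda(d)$ bounded, $\kappa\to\infty$. Lemma \ref{l:thr} gives $V_{j+1}\ge V_j+(\frac14-V_j)^2$ whenever $V_j\le\frac14$. So $V_j\ge\frac14-o(1)$ as $j\to\infty$, uniformly in the cost. Apply \eqref{e:mono} with $j=\lceil\kappa\rceil-1$ and $k=d-1$. Since $\Lambda(j)\le\frac12$, we get $V_{d-1}\ge\Lambda(d)-\frac14-o(1)$. With \eqref{e:b} and \eqref{e:bup}, this gives $b_d=\Lambda(d)+o(1)$. Finally $V_{d-1}\le V_d\le b_{d+1}-\frac14$, so \eqref{e:bup} also gives $V_d=\Lambda(d)-\frac14+o(1)$. Both claims follow. \qed

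\end{document}
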